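\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathscr D}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
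\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{Toroidal Grothendieck--Springer families in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each equivariant elliptic surface $X_R$ of type $R=A_0,A_1,A_2,D_4,E_6,E_7,E_8$ we construct a family of noncommutative surfaces over the Cartan subalgebra of the elliptic root system, together with relative Bridgeland stability conditions. The relative moduli spaces of framed objects are semiprojective. Their central fibers are exactly the $K$-trivial birational models of $X_R^{[n]}$ over $\A^n$, the singular ones included. A wall contraction fails to be an isomorphism exactly over the matching root hyperplane. We list the roots which occur and compute the movable cone. Together with the case of the cotangent bundle of an elliptic curve, due to DeHority, this proves his conjecture.
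\end{abstract}

\tableofcontents

\section{Introduction}

The Grothendieck--Springer map deforms a symplectic resolution over a Cartan subalgebra. One set of root hyperplanes describes both the walls in the space of divisor classes and the parameters at which the deformed contraction is nontrivial. DeHority \cite{DH} proposed that the same holds, with an elliptic root system, for the Hilbert schemes $X_R^{[n]}$ of the equivariant elliptic surfaces $X_R\to\A^1$ of types
\[ R\in\{A_{-1},A_0,A_1,A_2,D_4,E_6,E_7,E_8\}. \]
The surface $X_{A_{-1}}$ is the cotangent bundle of an elliptic curve. In the other cases $X=X_R$ is the complement of the fiber $D$ at infinity in a rational elliptic surface $Y$ with an action of $T=\C^*$, and $R$ records the fiber over $0$. The root system $A_0$ is empty and corresponds to a cuspidal fiber.

\subsection{Moduli spaces for noncommutative surfaces}

Let $Q$ be the root lattice of $R$. The elliptic root system $R^{ell}$ consists of the nonzero vectors $\alpha+a\delta_E+b\delta_{\rm pt}$ with $\alpha\in R\cup\{0\}$ and $a,b\in\Z$. Such a root is real if $\alpha\ne0$ and imaginary otherwise. Put $\h=\Hom(Q\oplus\Z\delta_E\oplus\Z\delta_{\rm pt},\C)$.

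A quasiprojective $T$-scheme is \emph{semiprojective} if its fixed locus is proper and all limits as $z\to0$ exist. A \emph{$K$-trivial model} of $X^{[n]}$ is a normal variety with canonical singularities and numerically trivial canonical class, projective over $\A^n=\operatorname{Sym}^n\A^1$, with a birational map to $X^{[n]}$ over $\A^n$.

\begin{conj}[{DeHority \cite[Conjecture 1.5]{DH}}]\label{conj}
For each $R$ there are a family of dg-categories over $\h$ and a space of relative stability conditions $\sigma$ with the following properties, where $v=(1,0,-n)$.
\begin{itemize}
\item[1)] The moduli spaces $M_\sigma(v;\OO_D)$ of objects with restriction $\OO_D$ to $D$ are semiprojective, and quasiprojective over $\h$.
\item[2)] Every $K$-trivial model of $X^{[n]}$ is the central fiber of one of them.
\item[3)] The walls of singular models in the relative N\'eron--Severi space, the hyperplanes in $\h$ over which a wall contraction is not biregular, and a certain set of roots in $R^{ell}$ correspond bijectively.
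\end{itemize}
\end{conj}

The case $A_{-1}$ is \cite[Theorem 1.6]{DH}, which we neither use nor reprove. We settle the other seven cases. The relevant roots turn out to be
\begin{equation}\label{eq:Delta}
\Delta_n=\{\alpha+a\delta_E+b\delta_{\rm pt}:\alpha\in R,\ |b|\le n-1\}\ \cup\ \{a\delta_E+b\delta_{\rm pt}:\gcd(a,b)=1,\ 1\le|b|\le n\}.
\end{equation}
The hyperplanes $\beta^\perp$, $\beta\in\Delta_n$, divide the affine space $\h_1=\{\theta\in\h_\R:\theta(\delta_E)=1\}$ into bounded open \emph{chambers}.

\begin{thm}\label{thm:main}
Let $R\ne A_{-1}$. There is a smooth proper $T$-equivariant family of dg-categories $\DD/\h$ with $\DD_0\simeq D^b(Y)$ and, for every $n\ge2$, a continuous family of relative stability conditions $\sigma_\theta$, $\theta\in\h_1$, whose moduli spaces $M_\theta=M_{\sigma_\theta}(v;\OO_D)$ have the following properties.
\begin{itemize}
\item[1)] Each $M_\theta$ is irreducible, semiprojective, and quasiprojective over $\h$. If $\theta$ lies in a chamber $\cc$, then $M_\theta=M_\cc$ depends only on $\cc$ and is smooth over $\h$ of relative dimension $2n$.
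\item[2)] The fibers $M_{\theta,0}$ are exactly the $K$-trivial models of $X^{[n]}$. The fiber $M_{\theta,0}$ is smooth if and only if $\theta$ lies in a chamber.
\item[3)] For $\theta\in\overline\cc$ there is a projective surjective contraction $\pi:M_\cc\to M_\theta$ over $\h$. It is an isomorphism over $s\in\h$ if and only if no $\beta\in\Delta_n$ satisfies $\theta(\beta)=s(\beta)=0$. There is a linear isomorphism $\lambda:\h_\R\to N^1(M_{\cc,0}/\A^n)_\R$ taking the cone over $\cc$ to the ample cone.
\end{itemize}
In particular Conjecture \ref{conj} holds for $R$, with the set of roots $\Delta_n/\pm1$.
\end{thm}

Part 1) is Propositions \ref{prop:semiproj}, \ref{prop:smooth} and \ref{prop:surj}. Part 2) is proved in Section \ref{sec:bir}, and part 3) is Theorem \ref{thm:disc} and Proposition \ref{prop:ample}. For $n=1$ see Remark \ref{rmk:n1}.

\subsection{The movable cone}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $R$ and $\alpha_{\max}$ the highest root. Define
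\[ \mathfrak a=\{\theta\in\h_1:\ \theta(\alpha_i)>0,\quad \theta(\alpha_{\max})<1,\quad 0<\theta(\delta_{\rm pt})<\tfrac12\}, \]
where only the last condition is imposed for $A_0$.

\begin{thm}\label{thm:mov}
Let $R\neq A_{-1}$ and $n\ge2$. Then $X^{[n]}=M_{\cc,0}$ for the chamber $\cc\subset\mathfrak a$ with a facet on $\delta_{\rm pt}^\perp$, and $\lambda$ identifies the cone over $\overline{\mathfrak a}$ with the closed movable cone of $X^{[n]}/\A^n$. The smooth $K$-trivial models correspond bijectively to the chambers in $\mathfrak a$. Any two of them are the central fibers of smooth $T$-equivariant families over $\A^1$ which are isomorphic over $\A^1\setminus0$.
\end{thm}

For example, in type $A_0$ the walls in $\overline{\mathfrak a}$ are the Farey fractions of order $n$ in $[0,\frac12]$, so there are $\frac12\sum_{m\le n}\varphi(m)$ smooth models.

\subsection{Earlier work and method}

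For $R\ne A_{-1}$, DeHority describes the smooth models of the central fiber as Bridgeland moduli spaces on $Y$ and relates their walls to roots \cite[Theorem 1.7]{DH}. He leaves the deformation over $\h$ open. In the tame types $D_4,E_6,E_7,E_8$, Groechenig \cite{Gr} identified $X^{[n]}$ with a moduli space of parabolic Higgs bundles, and Rota \cite{Ro} related $R^{ell}$ to stability conditions. The models for our analysis of walls are the results of Bayer--Macr\`i for K3 surfaces \cite{BM2} and of Bellamy--Craw for ADE surfaces \cite{BC}.

In place of the ruled surfaces over orbifolds suggested in \cite{DH}, we restrict an exceptional collection to $D$ and twist it by $\Pic^0(D)$. This treats the tame and wild types together. The idea of deforming a surface by regluing along an anticanonical curve comes from \cite{BP,AKO}. Rains \cite{Ra} developed it for all rational surfaces and constructed moduli spaces of sheaves of rank $0$ and $1$ on the deformations.

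Relative stability conditions are constructed for commutative families in \cite{BLM,LLL}. To obtain them on $\DD$, we start from one defined by a tilting algebra and use the $T$-action to carry the support property from the central fiber to all fibers. This lifts the whole geometric component of $\Stab(Y)$. A Fourier--Mukai transform turns ideal sheaves into one-dimensional sheaves, and for these every $\theta\in\h_1$ is realized at one fixed large volume.

\section{Isotrivial elliptic surfaces}

\subsection{Surfaces}

We work over $\C$. Let $f:Y\to\PP^1_t$ be the relatively minimal rational elliptic surface given by one of the following Weierstrass equations.
\[
\begin{array}{c|l|c|c|c}
R&\text{equation}&\text{fibers at }0,\infty&T\text{-weights of }x,y,t&\ell\\\hline
A_0&y^2=x^3+t&II,\ II^*&2,3,6&5\\
A_1&y^2=x^3+tx&III,\ III^*&2,3,4&3\\
A_2&y^2=x^3+t^2&IV,\ IV^*&2,3,3&2\\
D_4&y^2=x^3+at^2x+bt^3&I_0^*,\ I_0^*&2,3,2&1\\
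E_6&y^2=x^3+t^4&IV^*,\ IV&4,6,3&1\\
E_7&y^2=x^3+t^3x&III^*,\ III&6,9,4&1\\
E_8&y^2=x^3+t^5&II^*,\ II&10,15,6&1
\end{array}
\]
Let $D$ be the scheme-theoretic fiber at $\infty$, $E$ the fiber class and $\Theta$ the zero section. The form $\Omega=dx\wedge dt/y$ has divisor $-D$ and weight $\ell>0$. We have $\Theta^2=-1$ and $Rf_*\OO(\Theta)=\OO$, so $|\Theta+nE|=\Theta+|nE|\simeq\PP^n$. The components of the fiber $E_0$ are $C_0,\dots,C_r$, where $C_0$ meets $\Theta$. The fiber $D$ has $9-r$ components.

Let $p=\Theta\cap D$, and let $D^\circ$ be the connected component of the smooth locus of $D$ through $p$. The map $q\mapsto\OO_D(q-p)$ identifies $D^\circ$ with $\Pic^0(D)\simeq\mathbb G_a$ \cite[\S9.5]{BLR}. Taking the residue of $\Omega$ shows that $T$ acts on this line with weight $\ell$. We write $\xi_a$ for the line bundle corresponding to $a\in\mathbb G_a$. The closure of $D^\circ$ has one further point $o$, which is fixed by $T$.

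\subsection{The root lattice}

Let $\Lambda=K(Y)\simeq\Z^{12}$, and let $\Lambda_0$ be the subgroup of classes of rank zero. On $\Lambda_0$ the Euler form is $\chi(\gamma,\gamma')=-c_1(\gamma)\cdot c_1(\gamma')$. Call a sheaf or divisor \emph{vertical} if its support is disjoint from $D$. Vertical sheaves generate a sublattice $\Lambda_c\subset\Lambda_0$ with basis
\[ \alpha_i=[\OO_{C_i}(-1)]\ \ (1\le i\le r),\qquad \eps=[\C_x],\qquad \delta=[\OO_E]-\eps. \]
For $\alpha=\sum a_i\alpha_i\in Q$ put $C_\alpha=\sum a_iC_i$. A class $\beta=\alpha+a\eps+m\delta$ has $c_1(\beta)=C_\alpha+mE$, so $m=\Theta\cdot c_1(\beta)$ and $c_1(\beta)^2=-(\alpha,\alpha)$. Hence a nonzero effective vertical divisor $V$ satisfies
\begin{equation}\label{eq:V}
V^2\le0,\qquad \Theta\cdot V-\tfrac12V^2\ge1,
\end{equation}
and the second inequality is an equality only if $V\equiv E$ or $V=C_\alpha$ for a positive root $\alpha$.

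\subsection{Fourier--Mukai transform}\label{ss:FM}

The functor $\Phi(F)=\operatorname{Cone}(f^*Rf_*F(\Theta)\to F(\Theta))$ is an autoequivalence of $D^b(Y)$, and its base change $\Phi_D$ is an autoequivalence of $\Perf(D)$ \cite{HLS}. Let $G_x$ be the ideal sheaf of a point $x$ in its fiber. From the definition,
\[ \Phi(\OO)=\OO_\Theta(-1),\qquad \Phi(\C_x)=G_x[1],\qquad \Phi(\OO_E)=\C_{\Theta\cap E},\qquad \Phi_D(\OO_D(q-p))=\C_q, \]
and $\Phi$ fixes $\OO_{C_i}(-1)$ for $i\ge1$. In \cite{DH} the roots $\delta_E$ and $\delta_{\rm pt}$ are the classes of $\OO_E$ and $\C_x$. We work throughout on the target side of $\Phi$. Thus from now on
\[ \delta_E=\eps,\qquad \delta_{\rm pt}=-\delta,\qquad \h=\Hom(\Lambda_c,\C), \]
and $v$ is replaced by $w=[\OO_\Theta(-1)]+n\delta$, with $c_1(w)=\Theta+nE$. We always choose the sign of $\beta=\alpha+a\eps+m\delta\in\Delta_n$ so that $c_1(\beta)$ is effective. Then $m\ge0$, and $c_1(w-\beta)$ is effective as well.

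\section{Noncommutative surfaces}

\subsection{The family}

Write $g:Y\to\PP^2$ as a sequence of nine blowups. Let $H$ be the pullback of a line, and $e_1,\dots,e_9$ the total transforms of the exceptional curves in order of appearance. Then
\[ (L_1,\dots,L_{12})=(\OO,\OO(e_9),\dots,\OO(e_1),\OO(H),\OO(2H)) \]
is a full exceptional collection, and its only possible higher Ext groups are $\Ext^1(\OO(e_j),\OO(e_i))$ with $i<j$; see \cite{HP}. Indeed $Rg_*\OO(e_i)=\OO$, the complex $Rg_*\OO(-e_i)$ is the ideal of a point, and for $i<j$ the cohomology of $\OO(e_i-e_j)$ is that of a complex $\C\to\C$ in degrees $0,1$. Choose $T$-linearizations of the $L_i$.

Extend each $s\in\h$ to $\Lambda$ by a fixed projection $\Lambda_\Q\to\Lambda_{c,\Q}$, and let $T$ scale $\h$ with weight $\ell$. The Poincar\'e bundle rigidified at $p$ gives equivariant line bundles $\mc L_i$ on $D\times\h$ with fibers $L_i|_D\otimes\xi_{s(L_i)}$. Define a $\C[\h]$-linear dg-category with objects $\mc E_1,\dots,\mc E_{12}$ by
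\[ \hom(\mc E_i,\mc E_j)=\begin{cases}\RHom_{D\times\h}(\mc L_i,\mc L_j)&i<j,\\ \C[\h]\cdot\mathrm{id}&i=j,\\ 0&i>j,\end{cases} \]
using \v Cech complexes for a finite $T$-invariant affine cover. Let $\DD$ be its category of perfect modules. It is $T$-equivariant, and it is smooth and proper over $\h$ because the $\mc E_i$ form a full relative exceptional collection. Sending $\mc E_i$ to $\mc L_i$ defines an equivariant functor of \emph{restriction to infinity}
\[ \rho:\DD\to\Perf(D\times\h). \]
The basis $\mc E_i$ identifies each $K(\DD_s)$ with $\Lambda$, preserving the Euler form. We call $F\in\DD_s$ \emph{vertical} if $\rho(F)=0$, and \emph{framed} if $\rho(F)\simeq\C_q$ for some $q\in D^\circ$. Both conditions are open in families and $T$-invariant.

\begin{lem}\label{lem:det}
There is an equivalence $\DD_0\simeq D^b(Y)$ under which $\rho$ is derived restriction to $D$. For $F\in\DD_s$ we have $\det\rho(F)\simeq\OO(c_1(F))|_D\otimes\xi_{s([F])}$. In particular, if $\DD_s$ has a vertical object of class $\gamma\in\Lambda_c$, then $s(\gamma)=0$.
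\end{lem}

\begin{proof}
For $i<j$ the complex $\RHom(L_i,L_j(-D))$ is Serre dual to $\RHom(L_j,L_i)=0$. So restriction $\RHom_Y(L_i,L_j)\to\RHom_D(L_i|_D,L_j|_D)$ is a quasi-isomorphism, which gives the first claim. Both sides of the determinant formula are additive in $F$, and they agree on the $\mc E_i$.
\end{proof}

For a framed object of class $w$ the lemma gives $\OO_D(q-p)=\xi_{s(w)}$. To recover the normalization of the introduction, identify $\DD_0$ with $D^b(Y)$ through $\Phi^{-1}$ and use $\xi_{-s(w)}\otimes\Phi_D^{-1}\rho$ as the restriction functor. Over $s=0$ this is again derived restriction. The framed objects of class $w$ become exactly the objects of class $v$ with restriction $\OO_D$.

\subsection{Geometric realization}

The next lemma places $\DD$ in the setting of \cite{BLM}. It is a relative form of a theorem of Orlov \cite{Or}.

\begin{lem}\label{lem:embed}
The category $\DD$ is an admissible $\h$-linear subcategory of $\Perf(\mc Z)$ for a smooth projective morphism $\mc Z\to\h$.
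\end{lem}

\begin{proof}
Suppose that $\mc C=\langle\mc E_1,\dots,\mc E_k\rangle$ is embedded in $\Perf(\mc Z)$; for $k=1$ take $\mc Z=\h$. The functor $\RHom(-,\mc E_{k+1})$ on $\mc C$ is represented by a complex $N^a\to\dots\to N^b$ of vector bundles on $\mc Z$. If $a<b$, replace $\mc Z$ by $\mc Z\times\PP^1$, and replace $N$ by the cone of the map $(N^b\boxtimes\OO(-1)^2)[-b]\to N$ given by $\OO(-1)^2\twoheadrightarrow\OO$. This does not change the functor on $\mc C$. The last differential becomes surjective, so the cone is quasi-isomorphic to a shorter complex of vector bundles.

After repeating this, and adding a summand of the same kind if necessary, we have $N=W[j]$ for a vector bundle $W$ of rank at least $2$. On the projective bundle on which $\OO(1)$ has direct image $W$, the object $\OO(1)[j]$ is relatively exceptional, has no morphisms to $\mc C$, and represents the given functor on $\mc C$. Hence $\langle\mc C,\OO(1)[j]\rangle\simeq\langle\mc C,\mc E_{k+1}\rangle$. Finally, a subcategory generated by a relative exceptional collection is admissible.
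\end{proof}

\subsection{A tilting algebra}

Following Hille--Perling \cite{HP}, let $P_j$ be obtained from $\OO(e_j)$ by successive universal extensions by $\OO(e_{j-1}),\dots,\OO(e_1)$. Then $\Ext^{>0}(P_j,L_i)=0$ for all $i$, so
\[ P=\OO\oplus\OO(H)\oplus\OO(2H)\oplus P_1\oplus\dots\oplus P_9 \]
is an equivariant tilting bundle. The classes of its twelve summands form a basis of $\Lambda$.

\begin{lem}\label{lem:tilt}
The bundle $P$ lifts, summand by summand, to an equivariant generator $\tilde P$ of $\DD$ whose derived endomorphism algebra is a graded algebra $A$, finite and free over $\C[\h]$. In particular $\DD_s\simeq D^b(\operatorname{mod}A_s)$.
\end{lem}

\begin{proof}
A graded perfect complex over $\C[\h]$ has a minimal free model, with terms in the degrees where its fiber at $0$ has cohomology. Therefore $\RHom$ between equivariant iterated extensions of the $\mc E_i$ has a model in degrees $0,1$, and $\Ext^1$ surjects onto $\Ext^1$ of the central fibers. So the extensions defining $P_j$ lift equivariantly. The lifts generate $\DD$, and $\RHom(\tilde P,\tilde P)$ has a free model in degree $0$.
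\end{proof}

Put $d(F)=\chi(P,F)$ and $d_2(F)=\chi(\OO(2H),F)$.

\begin{lem}\label{lem:points}
For $x\in Y$, every proper submodule of the $A_0$-module $\Hom(P,\C_x)$ has $d_2=0$.
\end{lem}

\begin{proof}
A submodule with $d_2\ne0$ contains $\Hom(\OO(2H),\C_x)$. Since $\OO(H)$ is globally generated, it contains $\Hom(\OO(kH),\C_x)$ for $k=0,1$ too. So the quotient module corresponds to an object $K$ with $Rg_*K=0$. The fibers of $g$ have dimension at most one, hence $Rg_*$ kills each cohomology sheaf of $K$.

Suppose $K\ne0$, and let $N=\mc H^j(K)$ be its lowest nonzero cohomology sheaf. It is pure of dimension one, supported on exceptional curves, and has $\chi(N)=0$. Thus $c_1(N)=\sum_{k\ge i}a_ke_k$ for some $i$ with $a_i>0$. Now $\chi(\OO(e_k),N)=-e_k\cdot c_1(N)$ equals $a_i$ for $k=i$ and $0$ for $k<i$. So $\chi(P_i,N)>0$, and $\Hom(P,K[j])=\Hom(P,N)\ne0$. This forces $j=0$. But then $\Hom(\C_x,K)=\Hom(\C_x,N)=0$, although $K$ is a nonzero quotient of $\C_x$.
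\end{proof}

\section{Bridgeland stability conditions}

\subsection{Construction of stability conditions}

Let $\Stab(\DD/\h)$ be the space of stability conditions on $\DD$ over $\h$ with respect to $\Lambda$, in the sense of \cite[Definition 1.1]{BLM}. We use two results of that paper.
\begin{itemize}
\item[(M)] The semistable objects of fixed class and phase form an open substack of the stack of objects. It is of finite type over $\h$ and has a good moduli space proper over $\h$ \cite[Theorem 21.24]{BLM}.
\item[(D)] The central charge map $\Stab(\DD/\h)\to\Hom(\Lambda,\C)$ is a local homeomorphism. Suppose $\sigma$ has the support property for a quadratic form $\mathsf Q$ on all fibers. Then a neighborhood of $\sigma$ is a covering of the connected component containing $Z_\sigma$ of the set of charges on whose kernel $\mathsf Q$ is negative definite \cite[Theorem 22.2]{BLM}.
\end{itemize}

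\begin{lem}
The hearts $\operatorname{mod}A_s$ and the charge $Z=-d_2+\sqrt{-1}\,d$ define a $T$-invariant point $\sigma_A\in\Stab(\DD/\h)$. On the central fiber all skyscraper sheaves are stable of the same phase.
\end{lem}

\begin{proof}
The hearts have finite length, and $d$ is the dimension of a module. The classes of modules lie in the simplicial cone on which the twelve summands of $P$ have nonnegative Euler pairing. This gives a uniform support property. Lying in the heart is an open condition, and on that locus a family is a vector bundle with an action of $A$. Geometric stability and semistability are open because Grassmannians of submodules are proper. Modules of fixed dimension form a bounded family. Over a Dedekind scheme $C\to\h$ the hearts are induced by the noetherian heart of coherent $A_C$-modules, so by \cite[Theorem 18.7]{BLM} these openness properties give a Harder--Narasimhan structure. Invariance holds because $A$ is graded. The last assertion is Lemma \ref{lem:points}.
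\end{proof}

Let $\Stab^\circ$ be the connected component of $\sigma_A$. Each $z\in T$ preserves central charges, so by (D) its fixed set in $\Stab(\DD/\h)$ is open and closed. Hence every point of $\Stab^\circ$ is $T$-invariant, and $T$ acts on its moduli stacks.

\begin{lem}\label{lem:spec}
Let $\sigma\in\Stab^\circ$.
\begin{itemize}
\item[(a)] A nonempty closed $T$-invariant substack of a stack of $\sigma$-semistable objects meets the central fiber. In particular the class of any semistable object, in any fiber, is the class of a semistable object of the same phase on $Y$.
\item[(b)] Let $s\in\h$ be a closed point and let $F_1,\dots,F_k\in\DD_s$ be semistable. After a ramified base change, the families $z\cdot F_i$ specialize at $z=0$ to semistable objects on $Y$.
\end{itemize}
\end{lem}

\begin{proof}
By (M) the stacks are of finite type and universally closed over $\h$. Part (a) holds because a nonempty closed invariant subset of $\h$ contains $0$. Part (b) is the valuative criterion.
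\end{proof}

A stability condition on a surface is \emph{geometric} if all skyscraper sheaves are stable of the same phase. By a theorem of Dell \cite[\S1.3]{De}, the geometric numerical stability conditions on a smooth projective surface form a connected set. Let $\Stab^\dagger(Y)$ be the component containing them.

\begin{prop}\label{prop:cover}
Restriction to the central fiber is a covering map $\Stab^\circ\to\Stab^\dagger(Y)$.
\end{prop}

\begin{proof}
The image lies in $\Stab^\dagger(Y)$ because $\sigma_A$ restricts to a geometric stability condition. Let $\sigma_0\in\Stab^\dagger(Y)$ have the support property for $\mathsf Q$. By \cite{Ba}, it has a neighborhood $N$ which maps homeomorphically to a ball of central charges, and whose points all have the support property for $\mathsf Q$. Suppose $\sigma\in\Stab^\circ$ restricts to a point of $N$. By Lemma \ref{lem:spec}(a), $\sigma$ has the support property for $\mathsf Q$ on every fiber. By (D) there is a continuous section over the whole ball through $\sigma$. Its restriction to the central fiber is $N$, by uniqueness of lifts. Thus $N$ is evenly covered.
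\end{proof}

\subsection{Objects of rank zero}

On any smooth projective surface, an ample class $\omega$ and a real divisor class $B$ define a geometric stability condition $\sigma_{\omega,B}$, continuously in $(\omega,B)$ \cite{Br,AB,MS}. Its heart is the tilt of coherent sheaves at the value $0$ of the slope $\mu=\omega\cdot\ch_1^B/(\omega^2\rk)$, and its charge is
\[ Z=\tfrac12\omega^2\rk-\ch_2^B+\sqrt{-1}\,\omega\cdot\ch_1^B. \]
Let $\theta$ be the restriction of $\ch^B_2$ to classes of rank zero. A torsion sheaf $F$ is \emph{$\theta$-semistable} if $\theta(F)=0$ and $\theta\le0$ on its subsheaves. Such a sheaf is pure of dimension one. The following is a variant of an argument in \cite[\S7.2]{BMT}.

\begin{lem}\label{lem:volume}
The $\sigma_{\omega,B}$-semistable objects of phase $\frac12$ with $\im Z<\omega^2$ are exactly the $\theta$-semistable sheaves with $\omega\cdot c_1<\omega^2$.
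\end{lem}

\begin{proof}
For a slope semistable torsion-free sheaf $K$, the Bogomolov and Hodge index inequalities give $\re Z(K)\ge\frac12(1-\mu(K)^2)\,\omega^2\rk K$. So $\re Z(K)\le0$ implies $|\im Z(K)|\ge\omega^2$.

Let $F$ be semistable with phase in $[\frac12,1]$ and $\im Z(F)<\omega^2$. If $\mc H^0(F)$ had positive rank, its last slope Harder--Narasimhan factor $K$ would be a quotient of $F$ in the heart. Then $\re Z(K)\le0$, which is impossible. So $\mc H^0(F)$ is torsion. If the phase is $\frac12$, the same argument applied to the subobject $K[1]$, with $K$ the first factor of $\mc H^{-1}(F)$, gives $\mc H^{-1}(F)=0$. Subsheaves of $F$ are then subobjects, so $F$ is $\theta$-semistable.

Conversely let $F$ be a $\theta$-semistable sheaf with $\omega\cdot c_1<\omega^2$. If it is unstable, its first Harder--Narasimhan factor $F_1$ is a sheaf of phase greater than $\frac12$, and is torsion by the above. The kernel $\mc H^{-1}(F/F_1)$ of $F_1\to F$ is torsion-free, hence zero. So $F_1$ is a subsheaf with $\theta(F_1)>0$, a contradiction.
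\end{proof}

Fix $n$ and an ample class $\omega$ on $Y$ with $\omega^2>\omega\cdot(\Theta+nE)$. Extend each $\theta\in\h_\R$ to $\Lambda_0$ by a fixed projection $\Lambda_{0,\Q}\to\Lambda_{c,\Q}$ which kills $w$. For $\theta\in\h_1$ we have $\theta(\eps)=1$, so $\theta=\ch_2^{B(\theta)}$ on $\Lambda_0$ for a unique $B(\theta)$. As $\h_1$ is simply connected, Proposition \ref{prop:cover} lifts $\theta\mapsto\sigma_{\omega,B(\theta)}$ to a continuous family
\[ \sigma_\theta\in\Stab^\circ,\qquad\theta\in\h_1. \]
Let $\mc A_{\theta,s}$ be the abelian category of $\sigma_\theta$-semistable objects of phase $\frac12$ in $\DD_s$. It has finite length. We call its objects \emph{$\theta$-semistable}.

Consider the classes $\gamma\in\Lambda_0$ such that $c_1(\gamma)$ and $c_1(w-\gamma)$ are effective. There are finitely many modulo $\Z\eps$. So the signs of the $\theta(\gamma)$ define a locally finite decomposition of $\h_1$ into rational polyhedral \emph{cells}. By Lemmas \ref{lem:spec} and \ref{lem:volume}, every subobject in $\mc A_{\theta,s}$ of an object of class $w$ has such a class $\gamma$.

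\begin{lem}\label{lem:cell}
Let $\theta$ lie in the closure of the cell of $\theta'$. An object $F\in\DD_s$ of class $w$ is $\theta'$-semistable if and only if $F\in\mc A_{\theta,s}$ and $\theta'\le0$ on its subobjects in $\mc A_{\theta,s}$. It is $\theta'$-stable if and only if, in addition, the inequality is strict on proper nonzero subobjects.
\end{lem}

\begin{proof}
Let $F\in\mc A_{\theta,s}$. By the support property, for $\theta'$ close to $\theta$ the Harder--Narasimhan and Jordan--H\"older filtrations of $F$ for $\sigma_{\theta'}$ are filtrations in $\mc A_{\theta,s}$, as in \cite[\S9]{Br}. This gives the criterion for such $F$ and $\theta'$. In particular semistability of a given object is an open condition within each cell. It is also a closed condition on $\h_1$. So it is constant on cells and passes to their closures. The criterion follows, since the signs of $\theta'$ on subobjects are constant on a cell.
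\end{proof}

\subsection{Stability and quasiprojectivity}

Let $\overline M_\theta$ be the good moduli space over $\h$ of $\theta$-semistable objects of class $w$. Write a linear form $\eta\in\Hom(\Lambda,\Z)$ as $\chi(u,-)$, with $u$ a combination of the $\mc E_i$. For the universal object $\mc F$ put $\lambda(\eta)=\det\RHom(u,\mc F)^{-1}$. This is an equivariant line bundle on the moduli stack. If $\eta$ vanishes on all Jordan--H\"older factors, then the stabilizers of closed points act trivially on it, and it descends to $\overline M_\theta$ \cite[Theorem 10.3]{Al}.

\begin{prop}\label{prop:proj}
The space $\overline M_\theta$ is projective over $\h$. For rational $\theta$ it has a relatively ample bundle $\lambda(\eta)$ with $\eta|_{\Lambda_0}$ a positive multiple of $\theta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cell} we may assume $\theta$ rational. For a sufficiently ample line bundle $L$ we can write $\theta(F)=\chi(F\otimes L)-c\,H'\cdot c_1(F)$, with $H'$ very ample and $c>0$. By Lemma \ref{lem:volume}, $F\mapsto F\otimes L$ identifies $\overline M_{\theta,0}$ with Simpson's moduli space of $H'$-semistable sheaves. Let $h$ be their Hilbert polynomial. The GIT construction \cite{Si}, \cite[\S4.3--4.4]{HL} shows that $\lambda(\eta)$ is ample on this space for
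\[ \eta(F)=h(j)\,\chi(F\otimes L(iH'))-h(i)\,\chi(F\otimes L(jH')),\qquad j\gg i\gg0. \]
On $\Lambda_0$ this form equals $(j-i)(H'\cdot c_1(w))\,\theta$. So $\lambda(\eta)$ descends to all of $\overline M_\theta$. Since $\overline M_\theta\to\h$ is proper, the set of points of $\h$ over which $\lambda(\eta)$ is ample is open, and $\lambda(\eta)$ is relatively ample there. This set is invariant and contains $0$, so it is $\h$.
\end{proof}

\begin{prop}\label{prop:semiproj}
The framed objects form the preimage of an open subscheme $M_\theta\subset\overline M_\theta$. This subscheme is semiprojective, and quasiprojective over $\h$. Fitting support defines a projective morphism $M_{\theta,0}\to\A^n$.
\end{prop}

\begin{proof}
Consider the derived fiber of $\rho(\mc F)$ at the point $o\in D$. It has rank zero. It has Tor-amplitude $[-1,0]$ over $s=0$, since pure one-dimensional sheaves have projective dimension one. By Lemma \ref{lem:spec}(a) it has this amplitude everywhere. So its determinant $\mc N$ has a canonical invariant section $\tau$, which is nonzero exactly where the complex is acyclic. Both descend to $\overline M_\theta$, since all Jordan--H\"older factors have rank zero. Put $M_\theta=\{\tau\ne0\}$.

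On the central fiber the Fitting support of $\mc F$ is $\Theta$ together with the divisor of
\[ \tau_0t^n+\tau_1t^{n-1}+\dots+\tau_n. \]
Here the $\tau_i$ are sections of $\mc N$ with no common zero, and $\tau_0=\tau$. The section $\tau_i$ has weight $ki$, where $k>0$ is the weight of $t$. Thus $M_{\theta,0}$ is the preimage of $\A^n\subset|\Theta+nE|$, and its sheaves restrict to $\C_p$ on $D$.

Let $x\in M_\theta$. Its orbit map extends to $\A^1\to\overline M_\theta$, with limit $x_0$ in the central fiber. Choose $i$ with $\tau_i(x_0)\ne0$. The pullback of $\mc N$ to $\A^1$ then has a generator $e$ of weight $ki$. So $\tau/e$ is a nonzero regular function on $\A^1$ of weight $-ki$, and $i=0$. Hence $x_0\in M_\theta$. The fixed locus of $M_\theta$ lies in the projective fiber of $M_{\theta,0}$ over $0\in\A^n$. This proves semiprojectivity.

Good moduli maps are closed, so we obtain the following principle.
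\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{In the stack lying over $M_\theta$, an invariant open substack containing the central fiber is the whole stack.}
\end{equation}
Therefore all objects with $\tau\ne0$ are framed. Conversely, a framed object has $\tau\neq0$ because $o\notin D^\circ$.
\end{proof}

\section{Deformed contractions}

From now on $s$ denotes a closed point of $\h$.

\subsection{Chambers}

Let $F$ be a simple framed pure one-dimensional sheaf on $Y$. Then $\Hom(F,F(-D))=0$, because $F(-D)\to F$ is injective and not surjective. A vertical sheaf $G$ satisfies $G(-D)\simeq G$. So for such $F$, and for $G$ simple and vertical, Serre duality gives
\begin{equation}\label{eq:ext}
\begin{aligned}
\ext^2(F,F)&=0,&\qquad \ext^1(F,F)&=1+c_1(F)^2,\\
\ext^2(G,G)&=1,& \ext^1(G,G)&=2+c_1(G)^2.
\end{aligned}
\end{equation}
A framed one-dimensional sheaf with $\theta(F)=0$ is $\theta$-semistable if and only if $\theta\le0$ on its vertical subsheaves and $\theta\ge0$ on its vertical quotients. This can be checked one fiber of $f$ at a time. Let $U\subset\A^n$ be the set of $n$ distinct nonzero points of $\A^1$.

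\begin{prop}\label{prop:smooth}
Let $\theta$ lie in a chamber $\cc$. Then all framed $\theta$-semistable objects of class $w$ are stable. The space $M_\theta=M_\cc$ depends only on $\cc$, is irreducible, and is smooth over $\h$ of relative dimension $2n$. The fiber $M_{\cc,0}$ is irreducible with trivial canonical bundle, and any two such fibers are birational over $\A^n$.
\end{prop}

\begin{proof}
Suppose a framed sheaf of class $w$ is strictly semistable. One Jordan--H\"older factor contains $\Theta$ in its support, and the others are vertical. By \eqref{eq:ext} their classes are roots $\alpha+a\eps+m\delta$. The integers $m$ are nonnegative with sum at most $n$. Each of these roots is a multiple of an element of $\Delta_n$, unless it is real with $m=n$. As $\theta$ lies in a chamber, there is exactly one vertical factor, and it is of the latter kind. The remaining factor then has $c_1^2=(\Theta-C_\alpha)^2=-3$, contradicting \eqref{eq:ext}.

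So on the central fiber all objects are stable and have $\Ext^2(F,F)=0$. By \eqref{eq:principle} this holds on every fiber, which gives smoothness. The relative dimension is $1+(\Theta+nE)^2=2n$. Semistability of a framed object is now an open and closed condition on $\cc$, so $M_\theta$ depends only on $\cc$.

For $F\in M_{\cc,0}$ the map $\Hom(F,F)\to\Hom(F,\C_p)$ is bijective. So $\Ext^1(F,F(-D))\to\Ext^1(F,F)$ is injective, hence bijective by Serre duality. This map is the usual Poisson tensor (compare \cite{Bo}). Its inverse is a nondegenerate $2$-form, which has the same weight $\ell$ as $\Omega$. At a fixed point the form pairs the tangent weights $a$ and $\ell-a$, so at most $n$ weights are nonpositive. The fiber over $0\in\A^n$ is projective, so it is covered by the repelling Bia{\l}ynicki-Birula cells and has dimension at most $n$. By semicontinuity and the $T$-action the same bound holds for all fibers. Thus each connected component of $M_{\cc,0}$ surjects onto $\A^n$.

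Over a point of $U$ the support is a nodal curve $\Theta+E_1+\dots+E_n$ whose nodes are all separating. The stable sheaves on it are the line bundles of class $w$ with
\begin{equation}\label{eq:generic}
0<\theta(F|_{E_i})<1\qquad(1\le i\le n).
\end{equation}
Since $\theta(\delta)\notin\Z$, this singles out one degree on each $E_i$. So the fiber is nonempty and connected, and $M_{\cc,0}$ is irreducible. By semiprojectivity $M_\cc$ is connected, hence irreducible. Tensoring by a suitable $\OO(a\Theta+bE)$ identifies the moduli spaces over $U$ for two different chambers.
\end{proof}

\subsection{The contraction}

\begin{lem}\label{lem:JH}
Let $F\in\mc A_{\theta,s}$ be framed of class $w$. One Jordan--H\"older factor of $F$ is framed and the others are vertical. The vertical factors have classes in $\Lambda_c$, and their first Chern classes are classes of nonzero effective vertical divisors. The groups $\Ext^j$ between any two factors vanish for $j\notin\{0,1,2\}$.
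\end{lem}

\begin{proof}
The sum of the factors defines the same point of $M_\theta$ as $F$, so it is framed. The first claim follows because $\C_q$ is indecomposable. By Lemmas \ref{lem:spec}(b) and \ref{lem:volume} the factors specialize to $\theta$-semistable sheaves on $Y$. The sum of these sheaves represents $\lim z\cdot[F]$, so it is framed. A vertical factor has $c_1\cdot E=0$ by Lemma \ref{lem:det}, so its specialization is vertical. The last claim follows by semicontinuity.
\end{proof}

We will repeatedly use one observation in $\mc A_{\theta,s}$.
\begin{equation}\label{eq:nonsplit}
\parbox{0.82\textwidth}{Let $0\to G\to F\to F'\to0$ be nonsplit, with $G$ stable. If $F'$ has no nonzero vertical quotient, then neither does $F$.}
\end{equation}
Indeed, a map from $F$ onto a stable vertical object either kills $G$ or splits the sequence.

For $\theta\in\overline\cc$, choose $\theta'\in\cc$ close to $\theta$. Lemma \ref{lem:cell} gives a morphism $\overline M_{\theta'}\to\overline M_\theta$, and the preimage of $M_\theta$ is $M_\cc$. Its restriction is the projective morphism $\pi:M_\cc\to M_\theta$.

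\begin{prop}\label{prop:surj}
The map $\pi$ is surjective, so $M_\theta$ and $M_{\theta,0}$ are irreducible. On the central fiber $\pi$ is injective over $U$.
\end{prop}

\begin{proof}
First take $\theta'$ to be a small general perturbation of $\theta-\kappa\,\omega\cdot c_1$, with $0<\kappa\ll1$. Then $\theta'<0$ on all vertical factors of framed $\theta$-semistable objects of class $w$. By Lemmas \ref{lem:cell} and \ref{lem:JH}, such an object is $\theta'$-stable exactly when it has no nonzero vertical quotient.

Given a point of $M_{\theta,s}$, start with its framed factor and attach the vertical factors one at a time. Suppose $F'$ has been built, and let $V\ne0$ be the sum of the first Chern classes of the unused factors. By \eqref{eq:V},
\[ c_1(F')\cdot V=(\Theta+nE-V)\cdot V=\Theta\cdot V-V^2>0. \]
So some unused factor $G$ has $\chi(F',G)<0$, and $\Ext^1(F',G)\ne0$ by Lemma \ref{lem:JH}. Attach $G$ by a nonsplit extension. By \eqref{eq:nonsplit} the process ends with a $\theta'$-stable object over the given point. Thus $\pi$ is surjective for this chamber, and $M_\theta$ is irreducible.

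By Lemma \ref{lem:det} there are no vertical factors over a very general $s$. So the $\theta$-stable locus is dense in $M_\theta$. It lies in the image of $\pi$ for every adjacent chamber, and surjectivity follows by properness.

A line bundle satisfying \eqref{eq:generic} for $\theta'\in\cc$ is $\theta$-stable if $\theta(\delta)\notin\Z$. Otherwise its vertical factors are the $F|_{E_i}$, or the $F|_{E_i}(-\Theta)$, and these determine it.
\end{proof}

\subsection{Root hyperplanes}

Let $n\ge2$ and $\beta=\alpha+a\eps+m\delta\in\Delta_n$. Call $\theta\in\h_1\cap\beta^\perp$ \emph{general} if its kernel on $\Lambda_c$ is $\Z\beta$. Such points are dense in the wall. A general point is adjacent to two chambers $\cc_+$ and $\cc_-$, on which $\beta$ is positive and negative respectively. Put $k_\beta=2$ if $\beta$ is imaginary with $m=1$, and $k_\beta=1$ otherwise.

\begin{lem}\label{lem:exist}
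Let $\theta\in\beta^\perp$ be general. On $Y$ there are a $\theta$-stable vertical sheaf of class $\beta$ and a simple framed $\theta$-semistable sheaf of class $w-k_\beta\beta$.
\end{lem}

\begin{proof}
Choose $\theta'\in\h_1$ close to $\theta$ and injective on $\Lambda_c$. Call a framed sheaf \emph{good} if $\theta'<0$ on its nonzero vertical subsheaves and $\theta'>0$ on its nonzero vertical quotients. A good sheaf is simple, and a good sheaf of class $w-k_\beta\beta$ is $\theta$-semistable. Two operations preserve goodness. Tensoring by $\OO(\pm E)$ changes $\chi$ by $\pm1$. Gluing in a line bundle with $0<\theta'<1$ on a new smooth fiber, at the point where this fiber meets $\Theta$, adds $E$ to $c_1$.

If $\beta$ is imaginary, a stable bundle of rank $m$ and degree $a-m$ on a smooth fiber has class $\beta$. The framed sheaf is obtained from $\OO_\Theta$ by the two operations, as $k_\beta m\le n$.

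Let $\beta$ be real, and put $V=E_0-C_\alpha$, an effective divisor. Since $m\le n-1$, for the second sheaf it suffices to find a good sheaf with $c_1=\Theta+V$. Let $S$ be the K3 surface obtained from $Y$ by a double cover of $\PP^1$ branched at two points of $\C^*$, and let $\Theta_S$ be its zero section. Identify the formal neighborhood of $E_0$ with that of one of its two preimages. The effective classes $c_1(\beta)$ and $\Theta_S+V$ on $S$ both have square $-2$.

Let $u$ be either $\beta$ or a class of rank zero with $c_1=\Theta_S+V$. Extend $\theta$, respectively $\theta'$, to a real linear form $\ch^B_2$ on the rank zero classes of $S$ whose kernel is $\Z u$. On a K3 surface, a primitive Mukai vector of square at least $-2$ is represented by a semistable object for every stability condition in Bridgeland's component \cite[Theorem 6.8]{BM1}. By Lemma \ref{lem:volume} we obtain a $\ch_2^B$-semistable sheaf of class $u$. It is stable by the choice of $B$, so its support is connected.

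In the first case the support is $C_\alpha$ plus a sum of fibers, by Zariski's lemma. By connectedness it lies on $E_0$, and we may regard the sheaf as a sheaf on $Y$. In the second case the horizontal part of the support is linearly equivalent to $\Theta_S$ on the generic fiber, so it equals $\Theta_S$. The rest is $-C_\alpha$ plus one fiber, and this fiber is $E_0$ by connectedness. The curves $\Theta_S+V$ and $\Theta+V$ are isomorphic: each is $V$ with a line attached transversally at the same smooth point. Transporting the sheaf to $\Theta+V$ gives a good sheaf.
\end{proof}

\begin{lem}\label{lem:deform}
Let $\theta\in\beta^\perp$ be general and $s(\beta)=0$. Then $\mc A_{\theta,s}$ contains a framed object of class $w-k_\beta\beta$ and a stable vertical object of class $\beta$. Every such vertical object $G$ has $\Ext^2(G,G)\ne0$.
\end{lem}

\begin{proof}
By the $T$-action it suffices to find the objects for $s$ near $0$. The framed sheaf of Lemma \ref{lem:exist} is unobstructed by \eqref{eq:ext}, so it deforms to all nearby fibers. Let $G_0$ be the vertical sheaf. By \eqref{eq:ext} its relative deformation ring is $\widehat\OO_{\h,0}[[\Ext^1(G_0,G_0)^*]]/(\phi)$ for a single element $\phi$. Stability and verticality are open, so by Lemma \ref{lem:det} the linear function $\beta$ on $\h$ is nilpotent in this ring. By unique factorization $\phi$ is a unit times a power of $\beta$. Hence the reduced moduli space is smooth over $\beta^\perp\subset\h$ at $G_0$, and its image contains a neighborhood of $0$ in $\beta^\perp$.

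If $\Ext^2(G,G)$ vanished, $G$ would deform to vertical objects over an open subset of $\h$, contrary to Lemma \ref{lem:det}.
\end{proof}

On $M_\cc$ the bundle $\lambda(\eta)$ is defined whenever $\eta(w)=0$, since all objects are stable.

\begin{prop}\label{prop:lines}
Let $\theta\in\beta^\perp$ be general, let $s(\beta)=0$, and let $G\in\mc A_{\theta,s}$ be stable and vertical of class $\beta$. Then $M_{\cc_\pm,s}$ contains a rational curve on which $\lambda(\eta)$ has degree $\pm\eta(\beta)$. Its points are extensions between $G$ and one fixed object $F'\in\mc A_{\theta,s}$, with $G$ as subobject for $\cc_-$ and as quotient for $\cc_+$.
\end{prop}

\begin{proof}
We treat $\cc_-$; for $\cc_+$ reverse all arrows. The points of $M_{\cc_-,s}$ are the framed objects of class $w$ in $\mc A_{\theta,s}$ with no nonzero vertical quotient.

Add $k_\beta$ copies of $G$ to the framed object of Lemma \ref{lem:deform}. The vertical factors of the sum have classes in $\Z_{>0}\beta$. For $k\ge1$ we have $\chi(w-k\beta,\beta)=-m+k\,c_1(\beta)^2<0$. So in the proof of Proposition \ref{prop:surj} the factors can be attached in any order. Attach the copies of $G$ last, and stop one step before the end. We get a framed object $F'$ of class $w-\beta$ with no nonzero vertical quotient, and
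\begin{equation}\label{eq:two}
\ext^1(F',G)=m-c_1(\beta)^2+\ext^2(F',G).
\end{equation}
If $k_\beta=1$ this is at least $2$. If $k_\beta=2$ then $G\subset F'$, so $\Ext^2(F',G)$ surjects onto $\Ext^2(G,G)\ne0$, and it is again at least $2$.

A pencil of extension classes gives a family $G\boxtimes\OO(1)\to\mc F\to F'\boxtimes\OO$ over $\PP^1$. Its members lie in $M_{\cc_-,s}$ by \eqref{eq:nonsplit}. The degree of $\lambda(\eta)$ is $-\eta(\beta)$, so the family is not constant.
\end{proof}

\begin{thm}\label{thm:disc}
For $\theta\in\overline\cc$, the map $\pi_s:M_{\cc,s}\to M_{\theta,s}$ is an isomorphism if no $\beta\in\Delta_n$ has $\theta(\beta)=s(\beta)=0$. Otherwise it contracts a rational curve.
\end{thm}

\begin{proof}
Suppose two chambers share a facet on $\beta^\perp$ and $s(\beta)\ne0$. At a general point of the facet no framed semistable object of class $w$ in $\DD_s$ has a vertical factor, by Lemmas \ref{lem:JH} and \ref{lem:det}. So the two chambers have the same framed stable objects in $\DD_s$. Any two chambers adjacent to $\theta$ are joined by a chain of chambers which crosses only facets whose closures contain $\theta$.

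Assume there is no root as in the statement. Then every $F\in M_{\cc,s}$ is stable for all chambers adjacent to $\theta$. If $F$ were strictly $\theta$-semistable, it would have a vertical subobject or quotient of some class $\gamma\ne0$ with $\theta(\gamma)=0$. As $\gamma$ takes both signs on the adjacent chambers, this is impossible. By Proposition \ref{prop:surj}, all points of $M_{\theta,s}$ are therefore stable. So the two moduli stacks coincide over $s$.

If there is such a root, take a chain from $\cc$ which crosses its hyperplane, and stop at the first facet whose root vanishes on $s$. Apply Proposition \ref{prop:lines} at a general point $\theta_1$ of this facet close to $\theta$. This gives a rational curve in $M_{\cc,s}$ consisting of extensions between fixed objects $F'$ and $G$. The sum $F'\oplus G$ is $\theta_1$-semistable, hence $\theta$-semistable. So $\pi_s$ maps the curve to the point $[F'\oplus G]$.
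\end{proof}

\section{Birational geometry of the central fiber}\label{sec:bir}

\subsection{The Hilbert scheme and the ample cones}

Let $\theta_0\in\h_1$ satisfy $\theta_0(\delta)=0$, $\theta_0(\alpha_i)>0$ and $\theta_0(\alpha_{\max})<1$. These points form the open facet of $\mathfrak a$ on $\delta^\perp$, and they lie on no other wall. Let $\cc_H\subset\mathfrak a$ be the adjacent chamber. The root $\delta$ is negative on it.

\begin{prop}\label{prop:hilb}
The map $Z\mapsto\Phi(I_Z)$ is an isomorphism $X^{[n]}\simeq M_{\cc_H,0}$ over $\A^n$.
\end{prop}

\begin{proof}
On $\Lambda_c$ we have $\theta_0=\chi+\psi(c_1)$, where the linear form $\psi$ is positive on $C_0,\dots,C_r$. A proper nonzero pure quotient of $G_x$ has colength at most one in $\OO_{C}$, for a divisor $C$ strictly between $0$ and the fiber. Since $\chi(\OO_{C})=-C^2/2\ge1$, this quotient has $\chi\ge0$ and so $\theta_0>0$. Hence $G_x$ is $\theta_0$-stable for all $x\in X$.

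By Section \ref{ss:FM}, $\Phi(I_Z)$ is an iterated extension of $\OO_\Theta(-1)$ by the sheaves $G_x$, $x\in Z$. So it is framed and $\theta_0$-semistable. It has no nonzero vertical quotient in $\mc A_{\theta_0,0}$, because $\Hom(\Phi(I_Z),G_x)=\Hom(I_Z,\C_x[-1])=0$. Thus it lies in $M_{\cc_H,0}$. We obtain an injective proper morphism over $\A^n$ between smooth irreducible varieties of the same dimension, which is an isomorphism.
\end{proof}

On $M_{\cc,0}$ the bundle $\lambda(\rk)=\mc N^{-1}$ is trivialized by $\tau$, so $\lambda(\eta)$ depends only on $\eta|_{\Lambda_0}$. Our fixed extension from $\Lambda_c$ to $\Lambda_0$ therefore defines a linear map $\lambda:\h_\R\to\Pic(M_{\cc,0})_\R$.

\begin{prop}\label{prop:ample}
For $n\ge2$ the maps $\h_\R\to\Pic(M_{\cc,0})_\R\to N^1(M_{\cc,0}/\A^n)_\R$ are isomorphisms, and they take the cone over $\cc$ to the ample cone. For $\theta\in\overline\cc$, the class $\lambda(\theta)$ is the pullback of an ample class on $M_{\theta,0}$.
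\end{prop}

\begin{proof}
The last claim follows from Proposition \ref{prop:proj}, since $\theta$ is a convex combination of rational points in its cell. By Proposition \ref{prop:lines}, the equation of each facet of $\cc$ is the degree of $\lambda(-)$ on a complete curve. As $\cc$ is bounded, these equations have no common nonzero solution. So the composite map is injective, and the preimage of the ample cone is the cone over $\cc$.

By \cite{Fo} we have $\Pic(Y^{[n]})=\Pic(Y)\oplus\Z$. The classes of the $9-r$ components of $D$ vanish on $X^{[n]}$, so $\Pic(X^{[n]})$ has rank at most $r+2=\dim\h$. Smooth $K$-trivial models are isomorphic in codimension one \cite[Theorem 3.52]{KM}, so the same bound holds for $M_{\cc,0}$.
\end{proof}

\subsection{Normality}

The next proof combines the tangent cone method of \cite{KLS} with the reducedness argument of \cite{GG}.

\begin{prop}\label{prop:normal}
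For every $\theta\in\h_1$ the scheme $M_{\theta,0}$ is normal.
\end{prop}

\begin{proof}
Let $F=F_\infty\oplus\bigoplus_iG_i^{\oplus d_i}$ be polystable, with $F_\infty$ framed. Put $\mathbf d=(1,(d_i))$ and $\Gamma=\prod_i\mathrm{GL}(d_i)$. By \eqref{eq:ext} and Serre duality, $\Ext^1(F,F)$ is the space of representations of dimension $\mathbf d$ of a doubled quiver, $\Ext^2(F,F)=\operatorname{Lie}(\Gamma)^*$, and the Yoneda square is the moment map $\mu$. By \cite[Theorem 1.1]{To}, the completed local ring of $M_{\theta,0}$ at $F$ is the ring of $\Gamma$-invariant functions on the zero scheme of a formal equivariant map $\Ext^1(F,F)\to\Ext^2(F,F)$ with leading term $\mu$.

Let $\mathsf p$ be one minus the Tits form of the quiver. Consider a decomposition $\mathbf d=\mathbf d_0+\dots+\mathbf d_k$ into nonzero dimension vectors, where $\mathbf d_0$ contains the vertex $\infty$. For $j\ge1$ let $V_j$ be the effective vertical divisor corresponding to $\mathbf d_j$, and put $V=\sum V_j$. Then $\mathsf p(\mathbf d)=n$, $\mathsf p(\mathbf d_0)=n-\Theta\cdot V+\frac12V^2$ and $\mathsf p(\mathbf d_j)=1+\frac12V_j^2$. By \eqref{eq:V},
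\begin{equation}\label{eq:flat}
\mathsf p(\mathbf d)-\sum_{j\ge0}\mathsf p(\mathbf d_j)=-\tfrac12V^2+\sum_{j\ge1}\bigl(\Theta\cdot V_j-\tfrac12V_j^2-1\bigr)\ \ge\ 0.
\end{equation}
Equality forces $V_j\equiv E$ for all $j\ge1$, because a nonempty sum of positive roots of $R$ has nonzero square. By \cite[Theorem 1.1]{CB1}, the inequalities \eqref{eq:flat} imply that $\mu$ is flat. So $\mu^{-1}(0)$ is a complete intersection of dimension $\mathbf d\cdot\mathbf d-1+2\mathsf p(\mathbf d)$.

By \cite[\S6]{CB2}, the points of $\mu^{-1}(0)$ whose semisimplification has a given type form a set of dimension at most $\mathbf d\cdot\mathbf d-1+\mathsf p(\mathbf d)+\sum\mathsf p(\mathbf d_j)$, where the sum runs over the distinct simple factors. So at the generic point of any component, the simple factors give equality in \eqref{eq:flat} and are pairwise nonisomorphic. The \'etale local quiver \cite[\S4]{CB2} at such a semisimple point has all dimensions equal to $1$. Apart from loops, it has one edge from the vertex $0$ to each other vertex and no other edges. Its moment fiber is the product of an affine space and $k$ copies of $\{ab=0\}\subset\A^2$, and the stabilizer is generically trivial on each component. Hence $\mu$ is smooth at the generic points of $\mu^{-1}(0)$, and this complete intersection is reduced.

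By \cite[Theorem 1.1]{CB2} the reduced scheme of any quiver variety is normal. So $\C[\mu^{-1}(0)]^\Gamma$ is a normal graded domain. The components of $\mu$ form a regular sequence, so this ring is the associated graded ring of the completed local ring above, filtered by order of vanishing. That ring is therefore normal.
\end{proof}

By Propositions \ref{prop:surj} and \ref{prop:normal}, $\pi_0:M_{\cc,0}\to M_{\theta,0}$ is a birational morphism onto a normal variety. It is crepant because the source has trivial canonical bundle. Thus $M_{\theta,0}$ is a $K$-trivial model. If $\theta$ lies on a wall, then $\pi_0$ is not an isomorphism by Theorem \ref{thm:disc}, so $M_{\theta,0}$ is singular.

\subsection{Small and divisorial walls}

\begin{lem}\label{lem:codim}
Let $\beta=\alpha+a\eps+m\delta\in\Delta_n$, and let $\theta\in\beta^\perp$ be general.
\begin{itemize}
\item[(a)] If $\beta$ is real with $m\ge1$, or imaginary with $m\ge3$, then the strictly $\theta$-semistable locus has codimension at least $2$ in $M_{\cc_\pm,0}$.
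\item[(b)] If $\beta$ is real with $m=0$, or imaginary with $m=2$, then curves on which $\lambda(\eta)$ has degree $\pm\eta(\beta)$ sweep out a divisor in $M_{\cc_\pm,0}$.
\end{itemize}
\end{lem}

\begin{proof}
For a suitable $b$ the duality $F\mapsto\mc Ext^1(F,\OO(bE))$ preserves the class $w$. It permutes the walls without changing $c_1(\beta)$, and it exchanges subsheaves with quotients. So it suffices to treat $\cc_-$.

A strictly $\theta$-semistable sheaf $F\in M_{\cc_-,0}$ has no nonzero vertical quotient in $\mc A_{\theta,0}$. So it has a stable vertical subobject $\iota:G\to F$, of class $k\beta$ with $k\ge1$. Put $F'=F/G$. Modulo their maximal vertical subsheaves, $F$ and $F'$ are the same line bundle on $\Theta$. As $D\cdot\Theta=1$, any map $F\to F'(-D)$ therefore has vertical image. This image is a quotient of $F$ and a subsheaf of $F'$, so it lies in $\mc A_{\theta,0}$ and must vanish. Hence $\Ext^2(F',F)=0$, and $\iota^*:\Ext^1(F,F)\to\Ext^1(G,F)$ is surjective.

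Fix $G$, and let $\Sigma_G\subset M_{\cc_-,0}$ be the locus where $\Hom(G,F)\ne0$. Throughout $M_{\cc_-,0}$ we have $\Ext^2(G,F)=\Hom(F,G)^*=0$ and $\chi(G,F)=-km$. On a reduced stratum of $\Sigma_G$ where $\hom(G,F)$ is constant, $\iota$ extends along every tangent vector. So the tangent space of the stratum lies in $\ker\iota^*$, and its codimension is at least $\ext^1(G,F)\ge km+1$. On the other hand $\Sigma_G$ is a degeneracy locus of expected codimension $km+1$. So this is its exact codimension if it is nonempty.

By \eqref{eq:ext} there are finitely many $G$ when $\beta$ is real, and they form a family of dimension at most $2$ when $\beta$ is imaginary. This proves (a).

In case (b) take $G$ of class $\beta$. Then $\Sigma_G\ne\emptyset$ by Proposition \ref{prop:lines}. For real $\beta$ it is a divisor. For imaginary $\beta$ it has codimension $3$, and $G$ moves in the two-dimensional family of stable bundles on smooth fibers. Each $F$ has finitely many Jordan--H\"older factors, so the union of these $\Sigma_G$ has codimension $1$. In both cases $F\in\Sigma_G$ is a nonsplit extension of $F'$ by $G$, and $\ext^1(F',G)\ge2$ by \eqref{eq:two}. So $F$ lies on a curve of the kind constructed in Proposition \ref{prop:lines}.
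\end{proof}

\subsection{Birational and deformation equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2), and of Theorem \ref{thm:mov}]
Every wall meeting $\mathfrak a$ is of the kind in Lemma \ref{lem:codim}(a). So the spaces $M_{\cc,0}$ with $\cc\subset\mathfrak a$ parametrize the same sheaves outside codimension two. The maps $\lambda$ are therefore compatible with strict transform. By Propositions \ref{prop:hilb} and \ref{prop:ample}, the cone over $\overline{\mathfrak a}$ lies in the closed movable cone of $X^{[n]}$.

The facets of $\mathfrak a$ lie on the hyperplanes of $\alpha_i$, $\alpha_{\max}-\eps$, $\eps+2\delta$ and $\delta$. For each facet, some $M_{\cc,0}$ with $\cc\subset\mathfrak a$ contains a divisor swept out by curves on which the degree of $\lambda(-)$ vanishes along the facet and is positive on $\mathfrak a$. For the first three kinds this is Lemma \ref{lem:codim}(b). For $\delta$ use the fibers of the Hilbert--Chow map, which consist of sheaves with the same $\theta_0$-stable factors. A divisor class without fixed components is nonnegative on all these curves. This determines the movable cone.

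Let $Z$ be a $K$-trivial model and $L$ a very ample divisor on it. The strict transform of $L$ on $X^{[n]}$ is big and has no fixed component. So it is a positive multiple of $\lambda(\theta)$ for some $\theta\in\overline{\mathfrak a}$. Choose $\cc\subset\mathfrak a$ with $\theta\in\overline\cc$, and a common resolution $a:W\to M_{\cc,0}$, $b:W\to Z$. Both models are canonical and $K$-trivial, so their discrepancies agree by the negativity lemma \cite[Lemma 3.39]{KM}. As $M_{\cc,0}$ is smooth, every $a$-exceptional divisor is $b$-exceptional.

Put $L'=a_*b^*L$, which is nef by Proposition \ref{prop:ample}, and $N=a^*L'-b^*L$. The divisor $N$ is exceptional for both maps, $-N$ is $a$-nef, and $N$ is $b$-nef. The negativity lemma gives $N=0$. So $W\to Z$ and $W\to M_{\theta,0}$ contract the same curves. Both are projective birational morphisms onto normal varieties, hence $Z\simeq M_{\theta,0}$, compatibly with the birational maps to $X^{[n]}$. With the paragraph after Proposition \ref{prop:normal}, this proves part 2).

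If $Z$ is smooth then $\theta\in\cc$. Distinct chambers in $\mathfrak a$ give distinct models because their ample cones differ. Finally, restrict the families $M_\cc$ to a line through $0$ in $\h$ which lies in no $\beta^\perp$, $\beta\in\Delta_n$. By the first paragraph of the proof of Theorem \ref{thm:disc}, they all coincide away from the origin.
\end{proof}

\begin{rmk}\label{rmk:n1}
For $n=1$, restrict $\theta$ to the strip $-1<\theta(\delta)<0$. This strip meets only the walls of the affine roots $\alpha+a\eps$. In Sections 4 and 5 the hypothesis $n\ge2$ was used only for imaginary roots with $m=1$, so the results there hold on the strip. The chamber $\cc_H$ gives $X$. For $R\ne A_0$ its $r+1$ facets on walls contract $r+1$ distinct rational curves, which must be the components of $E_0$. So its faces realize the contractions of all proper subsets of these components, and these are all the $K$-trivial models of $X$. For $A_0$ the only model is $X$. Thus Conjecture \ref{conj} holds for $n=1$ as well.
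\end{rmk}

\begin{thebibliography}{99}\small
\bibitem{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem{AB} D. Arcara, A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013).
\bibitem{AKO} D. Auroux, L. Katzarkov, D. Orlov, \emph{Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves}, Invent. Math. 166 (2006).
\bibitem{Ba} A. Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019).
\bibitem{BLM} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BM1} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{BM2} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
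\bibitem{BMT} A. Bayer, E. Macr\`i, Y. Toda, \emph{Bridgeland stability conditions on threefolds I}, J. Algebraic Geom. 23 (2014).
\bibitem{BC} G. Bellamy, A. Craw, \emph{Birational geometry of symplectic quotient singularities}, Invent. Math. 222 (2020).
\bibitem{BP} A. Bondal, A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. 42 (1994).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
\bibitem{Bo} F. Bottacin, \emph{Poisson structures on moduli spaces of sheaves over Poisson surfaces}, Invent. Math. 121 (1995).
\bibitem{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{CB1} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
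\bibitem{DH} S. DeHority, \emph{Toroidal analogues of the Grothendieck-Springer map}, arXiv:2311.00355.
\bibitem{De} H. Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Art. 16.
\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface II}, Amer. J. Math. 95 (1973).
\bibitem{GG} W. L. Gan, V. Ginzburg, \emph{Almost-commuting variety, $D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006).
\bibitem{Gr} M. Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, Int. Math. Res. Not. (2014).
\bibitem{HLS} D. Hern\'andez Ruip\'erez, A. C. L\'opez Mart\'in, F. Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. 11 (2009).
\bibitem{HP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
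\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge, 2010.
\bibitem{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge, 1998.
\bibitem{LLL} C. Li, Z. Liu, Z. Liu, E. Macr\`i, A. Perry, P. Stellari, X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.
\bibitem{MS} E. Macr\`i, B. Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of Curves, Springer, 2017.
\bibitem{Or} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem{Ra} E. Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.
\bibitem{Ro} F. Rota, \emph{The stability manifold of local orbifold elliptic quotients}, J. Lond. Math. Soc. 106 (2022).
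\bibitem{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem{To} Y. Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. 22 (2018).
\end{thebibliography}

\end{document}
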